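\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Rexp}{\RR_{\exp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\DHm}{DH}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\renewcommand{\theenumi}{\roman{enumi}}

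\title[K\"ahler-Ricci solitons and Tarski's problem]{K\"ahler-Ricci solitons on Fano varieties\\ and Tarski's exponential function problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q20 (Primary) 14J45, 14L30, 03B25 (Secondary)}
\keywords{K-stability, K\"ahler-Ricci soliton, torus action, Fano variety, real exponential field}

\begin{document}
\begin{abstract}
We show that deciding whether a Fano variety admits a K\"ahler-Ricci soliton is Turing equivalent to deciding the first-order theory of the real exponential field. This remains true for varieties with a torus action of complexity one. In particular, Schanuel's conjecture implies that the existence problem is decidable. Unconditionally, we give a finite test which detects every soliton, and we prove that the coordinates of soliton vector fields are exactly the real numbers definable from the exponential function.
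\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{Fano variety} is a normal complex projective variety $X$ with klt singularities and $-K_X$ ample. A \emph{K\"ahler-Ricci soliton} on $X$ is a solution of
\[
\Ric(\omega)-\omega=L_\xi\omega
\]
for some holomorphic vector field $\xi$. On singular varieties the equation is understood as in \cite{BW}. The K\"ahler-Einstein case $\xi=0$ is included.

The vector field is determined by algebraic data. Let $n=\dim X$ and fix a maximal torus $T\subset\Aut(X)$ with character lattice $M$ and dual lattice $N$. The number $n-\dim T$ is the \emph{complexity} of $X$. For sufficiently divisible $m$ let $R_m=H^0(X,-mK_X)=\bigoplus_{u\in M}R_{m,u}$ be the canonical weight decomposition, and put
\[
\DHm_X=\lim_{m\to\infty}\frac1{m^n}\sum_u\dim R_{m,u}\cdot\delta_{u/m},\qquad
G_X(x)=\int e^{\langle u,x\rangle}\DHm_X(du).
\]
The support of $\DHm_X$ is a polytope with the origin in its interior. Hence $G_X$ has a unique minimum point $\xi\in N_\RR$, the \emph{soliton candidate}. Up to conjugation and normalisation it is the vector field of every soliton on $X$.

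\begin{definition}
A $T$-equivariant test configuration $\X$ of $(X,-K_X)$ is \emph{special} if its central fibre $\X_0$ is a Fano variety. The torus $T\times\CC^*$ then acts on $\X_0$. Up to a normalising factor, the \emph{modified Donaldson-Futaki invariant} $\DF_\xi(\X)$ is the derivative of the corresponding function $G_{\X_0}$ at $(\xi,0)$ in the direction $(0,1)$. The pair $(X,\xi)$ is \emph{K-semistable} if $\DF_\xi(\X)\ge0$ for all such $\X$. It is \emph{K-polystable} if in addition equality holds only for product configurations, and \emph{strictly K-semistable} if it is K-semistable but not K-polystable.
\end{definition}

The work of Han-Li and of Blum-Liu-Xu-Zhuang makes the existence problem algebraic. See also \cite{Li21} for the formulation with a maximal torus.

\begin{theorem}[\cite{HL,BLXZ}]\label{thm:ytd}
A Fano variety $X$ admits a K\"ahler-Ricci soliton if and only if $(X,\xi)$ is K-polystable.
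\end{theorem}

One still has to find out which varieties are K-polystable. Toric ones always are \cite{WZ,BB}, and for spherical ones there is a barycentre criterion \cite{Del}. In complexity one, Ilten and S\"u\ss{} \cite{IS} reduced the question to the signs of finitely many integrals. Cable and S\"u\ss{} \cite{CS} determined these signs by interval arithmetic for the Gorenstein del Pezzo surfaces and for a number of threefolds. Further surfaces are treated in \cite{HHS}, and some families of higher complexity in \cite{MiW,Wang}.

Two things stand in the way of a procedure which works for every Fano variety. First, in higher complexity one has no finite list of test configurations. Second, $\xi$ is usually transcendental, and interval arithmetic cannot confirm that an invariant is exactly zero. In this paper we remove the first obstacle and determine exactly how hard the second one is. As an input, a Fano variety is given by equations over $\overline\QQ$ and a positive integer $\ell$ such that $\ell K_X$ is Cartier.

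\begin{theorem}\label{thm:algorithm}
There is an algorithm which halts on every Fano variety $X$ for which $(X,\xi)$ is not strictly K-semistable, and then tells whether $X$ admits a K\"ahler-Ricci soliton. In particular it halts whenever a soliton exists.
\end{theorem}

Tarski asked whether the first-order theory of $\Rexp=(\RR,+,\cdot,<,\exp)$ is decidable. This is still open; see \cite{BG} for recent work. Our main result is that the soliton problem is the same problem.

\begin{theorem}\label{thm:main}
The following problems are Turing equivalent, that is, each can be solved by an algorithm with an oracle for any other.
\begin{enumerate}
\item Decide whether a Fano variety admits a K\"ahler-Ricci soliton.
\item Decide this for Fano varieties of complexity one.
\item Decide whether a first-order sentence holds in $\Rexp$.
\end{enumerate}
\end{theorem}

Macintyre and Wilkie \cite{MW} proved that (iii) is decidable if and only if their \emph{weak Schanuel conjecture} holds, and that the latter follows from Schanuel's conjecture for real numbers.

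\begin{corollary}
Schanuel's conjecture implies that the existence of K\"ahler-Ricci solitons on Fano varieties is decidable. Conversely, decidability in complexity one implies the weak Schanuel conjecture.
\end{corollary}

The reduction of (iii) to (ii) comes from a description of the numbers which occur in soliton vector fields. An \emph{exponential polynomial} is an element of $\QQ[x_1,\dots,x_l,e^{x_1},\dots,e^{x_l}]$. A \emph{Khovanskii point} is a common zero $\alpha\in\RR^l$ of $l$ exponential polynomials at which their Jacobian is invertible. A \emph{presentation} of $\alpha$ consists of such a system and an open rational box in which $\alpha$ is its only zero.

\begin{theorem}\label{thm:universal}\
\begin{enumerate}
\item A real number has the form $\langle u,\xi\rangle$, where $\xi$ is the soliton candidate of a Fano variety and $u\in M_\QQ$, if and only if it is definable in $\Rexp$ without parameters. Every such number occurs for a toric Fano variety.
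\item From a presentation of a Khovanskii point $\alpha$ one can compute a Fano variety of complexity one which admits a K\"ahler-Ricci soliton if and only if $\alpha_1>0$.
\end{enumerate}
\end{theorem}

The varieties we construct are in general singular, and their dimension is not bounded. We do not know whether Theorem~\ref{thm:main} holds for smooth varieties or in a fixed dimension, and we make no claim about running times.

In Section~\ref{sec:criterion} we prove an effective criterion for K-polystability, and with it Theorem~\ref{thm:algorithm}.

In Section~\ref{sec:tvars} we construct toric and complexity one varieties with a prescribed polynomial Duistermaat-Heckman density.

In Section~\ref{sec:fields} we find a density whose soliton candidate contains a given Khovanskii point among its coordinates. Theorems~\ref{thm:universal} and~\ref{thm:main} are deduced in Section~\ref{sec:tarski}.

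An appendix contains the proof of a representation of convex polynomials which is needed in Section~\ref{sec:tvars}.

\section{An effective criterion for K-polystability}\label{sec:criterion}

Put $L=-K_X$. We may assume that $\ell L$ is very ample, and $m$ runs through the positive multiples of $\ell$. A divisorial valuation is a positive rational multiple of $\ord_E$ for a prime divisor $E$ over $X$. Its log discrepancy is written $A(v)$. Following \cite{FO,BLXZ}, to any bases $(s_{u,j})_j$ of the spaces $R_{m,u}$ we attach the divisor
\begin{equation}\label{eq:basis}
D=\sum_u\frac{e^{\langle u,\xi\rangle/m}}{m^{n+1}G_X(\xi)}\sum_j\dv(s_{u,j}).
\end{equation}
For a $T$-invariant valuation $v$ let $S_m(v)$ be the maximum of $v(D)$ over all these divisors, and let $S(v)=\lim_m S_m(v)$.

For $\eta\in N_\RR$ the \emph{twist} $v_\eta$ is given by $v_\eta(f)=v(f)+\langle u,\eta\rangle$ on rational functions of weight $u$. A rational twist of a divisorial valuation is divisorial or trivial. By \cite[Section~3]{Li22},
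\begin{equation}\label{eq:twist}
v_\eta(s)-mA(v_\eta)=v(s)-mA(v)+\langle u,\eta\rangle\qquad(0\neq s\in R_{m,u}).
\end{equation}
As $\xi$ is a critical point of $G_X$, it follows that $A-S$ is invariant under twists. We use the valuative criterion of Han and Li \cite[Theorems~1.7 and~5.18]{HL}: \emph{$X$ admits a soliton if and only if there is $\gamma>1$ such that every $T$-invariant divisorial valuation has a twist with $A(v_\eta)\ge\gamma S(v_\eta)$.}

The first step is to remove the twists. A different way of doing so is due to Wang \cite{Wang}. Let $X^{ss}$ be the open set where some section in some $R_{m,0}$ does not vanish. Put
\[
\sigma(X)=\sup_v S(v)/A(v),
\]
where $v$ runs through the $T$-invariant divisorial valuations whose centre meets $X^{ss}$. If there are none, put $\sigma(X)=0$.

\begin{lemma}\label{lem:slice}
Every $T$-invariant divisorial valuation has a rational twist whose centre meets $X^{ss}$. Moreover, $X$ admits a soliton if and only if $\sigma(X)<1$.
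\end{lemma}

\begin{proof}
Take a basis $(s_j)$ of $R_\ell$ consisting of eigenvectors, with weights $u_j$. The origin is interior to the convex hull of the $u_j$. So $\eta\mapsto\min_j(v(s_j)+\langle u_j,\eta\rangle)$ attains its maximum at a rational point $\eta$. There the origin is a rational convex combination of those $u_j$ for which the minimum is attained. Since $R_\ell$ has no base points, \eqref{eq:twist} gives $v_\eta(s_j)=0$ for these $j$. A suitable monomial in these $s_j$ is invariant and does not vanish along the centre of $v_\eta$. This proves the first claim. It also shows that $\sigma(X)<1$ implies the condition of Han and Li.

Conversely, assume their condition, and let $v(s)=0$ for an invariant section $s$. Since $v_\eta(s)\ge0$, equation \eqref{eq:twist} gives $A(v_\eta)\ge A(v)$ for all $\eta$. For a suitable $\eta$ we obtain
\[
A(v)-S(v)=A(v_\eta)-S(v_\eta)\ge(1-\gamma^{-1})A(v_\eta)\ge(1-\gamma^{-1})A(v).
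\]
Hence $\sigma(X)\le\gamma^{-1}$.
\end{proof}

Blum and Jonsson \cite{BJ} used Okounkov bodies and multiplier ideals to show that $S_m/A$ converges uniformly. We need a computable rate, and get it from the following application of adjoint ideals.

\begin{lemma}\label{lem:lift}
Let $Y=Y_0\supset Y_1\supset\dots\supset Y_n$ be a complete flag of smooth projective varieties, with Okounkov valuation $\nu$. Let $D$ be an effective $\QQ$-divisor with $\nu(D)=b\in\ZZ_{>0}^n$, and let $F$ be a Cartier divisor with $F-D$ ample. Then there is $s\in H^0(Y,K_Y+F)$ with $\nu(s)=b-(1,\dots,1)$ which lies in the multiplier ideal $\J((1-\eps)D)$ for all small $\eps>0$. In particular $v(s)\ge v(D)-A_Y(v)$ for all divisorial $v$.
\end{lemma}

\begin{proof}
The ideal does not depend on small $\eps$. We use induction on $n$, the case $n=0$ being trivial. Write $D=b_1Y_1+D'$ and $F'=F-b_1Y_1$, and put $D'_\eps=(1-\eps)D'$. By induction there is a section of $K_{Y_1}+F'|_{Y_1}$ in $\J(D'_\eps|_{Y_1})$ with valuation $(b_2-1,\dots,b_n-1)$. Consider the adjoint ideal sequence \cite[Section~9.5.A]{Laz}
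\[
0\to\J(D'_\eps)(-Y_1)\to\operatorname{Adj}_{Y_1}(D'_\eps)\to\J(D'_\eps|_{Y_1})\to0 .
\]
On a log resolution one reads off $\operatorname{Adj}_{Y_1}(D'_\eps)\subset\J(D'_\eps+(1-\eps b_1)Y_1)$. As $F'-D'_\eps$ is ample, Nadel vanishing lifts our section to a section of $K_Y+Y_1+F'$ in the adjoint ideal. Now multiply by the $(b_1-1)$-st power of the equation of $Y_1$.
\end{proof}

\begin{proposition}\label{prop:rate}
One can compute from $X$ a constant $C$ such that
\[
|S(v)-S_m(v)|\le C\,A(v)/m
\]
for all $m$ and all $T$-invariant divisorial valuations $v$.
\end{proposition}

\begin{proof}
Below, $C$ stands for constants which are computable from $X$ and independent of $v$, $m$ and $t$. Take an equivariant log resolution $Y'\to X$ and a very ample divisor $H$ on $Y'$, and put $d=L\cdot H^{n-1}$. Let $Y$ be the blow-up of $Y'$ at a $T$-fixed point, with $\pi\colon Y\to X$. Use the flag which consists of the exceptional divisor and $T$-invariant linear subspaces of it.

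On $Y'$ the divisor of a non-zero $s\in R_m$ has multiplicity at most $md$ at every point. Therefore $\nu(s)/m\in[0,d]^n$ and $v(s)/m\le d\,A_{Y'}(v)$. Since $X$ is klt, $A_{Y'}\le CA$. So $\tau=\sup_{m,s}v(s)/m$ is at most $CA(v)$.

As the flag is invariant, there is an affine map $p$ with $u/m=p(\nu(s)/m)$ for $0\neq s\in R_{m,u}$. Put $w(z)=e^{\langle p(z),\xi\rangle}/G_X(\xi)$. Let $\Delta^t_m=\{\nu(s)/m\mid 0\neq s\in R_m,\ v(s)\ge mt\}$, and let $\Delta^t$ be the closure of $\bigcup_m\Delta_m^t$, which is convex. Set
\[
W_m(t)=\frac1{m^n}\sum_{z\in\Delta_m^t}w(z),\qquad W(t)=\int_{\Delta^t}w(z)\,dz .
\]
Then $S_m(v)=\int_0^\tau W_m(t)\,dt$. For any translate of the grid $\frac1m\ZZ^n$, at most $Cm^{n-1}$ of its cubes meet the boundary of a convex subset of $[0,d]^n$. So the Riemann sums of $w$ over such a set have error at most $C/m$. In particular
\begin{equation}\label{eq:upper}
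W_m(t)\le W(t)+C/m .
\end{equation}

For a lower bound write $K_Y+\Gamma=\pi^*K_X$ and fix an effective $\QQ$-divisor $E$ with $\pi^*L-E$ ample. Let $z_0=\nu(E+\{\Gamma\})$, where $\{\Gamma\}$ is the fractional part. Suppose that $b\in\ZZ^n$ and that $(b-z_0)/m$ is interior to $\Delta^t$. Then $b\in\ZZ^n_{>0}$. The set $\bigcup_k\Delta^t_k$ is closed under rational convex combinations, so $(b-z_0)/m=\nu(s')/k$ for some $s'\in R_k$ with $v(s')\ge kt$. Apply Lemma~\ref{lem:lift} to
\[
D=\tfrac mk\pi^*\dv(s')+E+\{\Gamma\},\qquad F=m\pi^*L+\lceil-\Gamma\rceil-K_Y,
\]
noting that $F-D\sim_\QQ\pi^*L-E$. The divisor $\lceil-\Gamma\rceil$ is effective and exceptional. Dividing the resulting section by its equation gives $s\in R_m$ with
\[
v(s)\ge mt+v(\{\Gamma\})-v(\lceil-\Gamma\rceil)-A_Y(v)=mt-A(v),
\]
and $\nu(s)$ differs from $b$ by a fixed vector. Summing over $b$ yields
\begin{equation}\label{eq:lower}
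W_m(t-A(v)/m)\ge W(t)-C/m .
\end{equation}
Integrate \eqref{eq:upper} and \eqref{eq:lower} over $[0,\tau]$ and use $W_m\le C$. This gives $|S_m(v)-\int_0^\tau W|\le CA(v)/m$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We use the standard algorithms for Gr\"obner bases, linear algebraic groups and equivariant resolution in characteristic zero. After step (i), the searches (ii) and (iii) run in parallel.
\begin{enumerate}
\item Compute $T$ and the weights on $R_\ell$. Passing to a monomial initial ideal expresses $\DHm_X$ as a rational combination of images of uniform measures on simplices under rational affine maps. So $G_X$ is an explicit combination of divided differences of the exponential function. In particular we obtain formulas which define $G_X$ and $\xi$ in $\Rexp$. By strict convexity, $\xi$ can be computed to any precision.

\item For each $m$ replace the coefficients in \eqref{eq:basis} by rational numbers, with relative error at most $1/(2m)$. Let $\sigma_m$ be the maximum of $1/\operatorname{lct}(X^{ss},D)$ over all choices of bases. It can be computed: resolve the generic member of this family of divisors, spread out to a simultaneous log resolution over an open set of the parameter space, and continue with the complement. Each threshold is attained by a $T$-invariant divisor. So Proposition~\ref{prop:rate} gives $|\sigma(X)-\sigma_m|\le C'/m$ with $C'$ computable. Answer \emph{yes} as soon as
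\[
\sigma_m+C'/m<1 .
\]
By Lemma~\ref{lem:slice} this happens if and only if $X$ admits a soliton.

\item List all $m$ and all one-parameter subgroups of $\mathrm{GL}(R_m)$ over $\overline\QQ$ which commute with $T$, and compute the flat limits $\X_0$ of $X$. Keep those for which $\X_0$ is Fano with $mK_{\X_0}$ Cartier and $T\times\CC^*$ acts on $\X_0$ with finite kernel. The last condition says that $\X$ is not a product. Indeed, $T$ is maximal, and an infinite kernel makes a rational twist of $\X$ have norm zero, so that this twist is trivial \cite{BHJ}.

Every special test configuration arises in this way over $\CC$. For fixed $m$ and fixed weights, our conditions and the function $G_{\X_0}$ are constant along a finite stratification of the space of eigenbases, which is defined over $\overline\QQ$. So the list realises all values of $\DF_\xi$ on non-product special test configurations. Evaluate them with increasing precision, and answer \emph{no} as soon as one is seen to be negative. This happens if and only if $(X,\xi)$ is not K-semistable.\qedhere
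\end{enumerate}
\end{proof}

\section{T-varieties with prescribed Duistermaat-Heckman measure}\label{sec:tvars}

We only need a simple class of varieties of complexity one. Let $\Box\subset M_\RR$ be a polytope given by inequalities $\langle u,v\rangle\ge-1$ with $v\in N$ primitive. For $y\in\{0,1,\infty\}$ let $\Phi_y$ be a minimum of finitely many integral linear forms which is not itself linear. Put $\Phi_y=0$ for all other $y\in\PP^1$, and assume that
\[
\deg\bar\Phi:=2+\Phi_0+\Phi_1+\Phi_\infty>0\quad\text{on }\Box .
\]
The next statement is the criterion of \cite{IS} for such data. We include a proof because our varieties need not be Gorenstein.

\begin{proposition}\label{prop:tvar}
These data define a Fano variety $X$ of complexity one with $\DHm_X=\deg\bar\Phi\,du$ on $\Box$. Let $\varrho$ be the probability measure proportional to $e^{\langle u,\xi\rangle}\DHm_X$, and put $a_y=-\int\Phi_y\,d\varrho$. Then $a_0,a_1,a_\infty$ are positive, and $X$ admits a soliton if and only if each of them is smaller than the sum of the other two.
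\end{proposition}

\begin{proof}
The normal fan of $\{(u,a)\in\Box\times\RR\mid a+\Phi_y(u)\ge-1\}$ defines a toric variety which is projective over $\mathbb A^1$. All facets have lattice distance one from the origin, so this polyhedron is the anticanonical one. Identify a neighbourhood of $0\in\mathbb A^1$ with a neighbourhood of $y\in\PP^1$ containing no other point of $\{0,1,\infty\}$. Away from these three points all the pieces are products with the toric variety of $\Box$. So they glue to a klt variety $X\to\PP^1$ with $-K_X$ relatively ample, and
\[
R_{m,u}=H^0\Big(\PP^1,-mK_{\PP^1}+\sum\nolimits_y\Phi_y(u)\cdot y\Big)\qquad(u\in m\Box\cap M).
\]
All these line bundles have positive degree. Hence $-K_X$ is ample, and $\DHm_X$ is as stated. The reducible fibres are exactly those over $0,1,\infty$. A torus strictly containing $T$ would act non-trivially on $\PP^1$ and fix these three points. So $T$ is maximal.

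An invariant divisorial valuation $v$ is the toric valuation of some $(\eta,k)\in N_\QQ\times\QQ_{\ge0}$ in the chart at some $y$. On a suitable basis of $R_{m,u}$ it takes the values $mA(v)+\langle u,\eta\rangle+ka$, where $a$ runs through the integers from $-m-\Phi_y(u)$ to $m+\sum_{z\ne y}\Phi_z(u)$. Since $\varrho$ has barycentre $0$, we get
\[
A(v)-S(v)=\frac k2\Big(\sum\nolimits_{z\neq y}a_z-a_y\Big).
\]
Taking $u=0$ shows that $A(v)=k$ if the centre of $v$ meets $X^{ss}$. Jensen's inequality gives $a_y>0$ for $y=0,1,\infty$. Now apply Lemma~\ref{lem:slice}.
\end{proof}

The density $\deg\bar\Phi$ is only piecewise linear. We obtain polynomials from it by integrating out auxiliary variables, and use probabilistic language for this.

\begin{definition}
A \emph{Beta variable} is a random variable $t\in[0,1]$ with density proportional to $t^{a-1}(1-t)^b$, where $a$ and $b$ are positive integers. A \emph{kernel} is a maximum $\psi(u,t)$ of finitely many rational linear forms in $u\in\RR^d$ and in independent Beta variables $t_1,\dots,t_k$. Its \emph{cost} is $\sum_i\kappa_i$, where $\kappa_i$ is the largest absolute value of a coefficient of $t_i$. The kernel \emph{realises} a function $f$ on $Q\subset\RR^d$ if $\E\,\psi(u,t)-f(u)$ is constant on $Q$.
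\end{definition}

The linear forms have no constant terms. This is what will give varieties rather than pairs with a boundary divisor. The following is proved in Appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:realise}
Let $Q\subset[-2,2]^d$ be a closed rational box with the origin in its interior, and let $\Lambda\in\QQ_{>0}$. Suppose that $f\in\QQ[u_1,\dots,u_d]$ has positive definite Hessian and satisfies $|\partial_if|<\Lambda$ on $Q$. Then $f$ is realised on $Q$ by a kernel of cost at most $13d\Lambda$.
\end{proposition}

Such a kernel can be found by search, because $\E\,\psi$ is a computable piecewise polynomial function with rational coefficients.

From now on let $g(u)=1-u^2$. We call $\varphi\in\QQ[u_1,\dots,u_d]$ \emph{admissible} if on $[-1,1]^d$ its Hessian is negative definite and $|\varphi-1|$ and all $|\partial_i\varphi|$ are smaller than $1/(1000d)$.

\begin{proposition}\label{prop:varieties}
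Let $\varphi$ be admissible, let $r\in(-1,1)^d$ be rational, and let $\zeta\in\RR^d$ be the minimum point of
\begin{equation}\label{eq:G}
G(x)=\int_{[-1,1]^d}\varphi(u)\,\rho(u)\,e^{\langle u-r,x\rangle}du,\qquad\rho(u)=\prod_ig(u_i)^2 .
\end{equation}
\begin{enumerate}
\item There is a toric Fano variety whose soliton candidate is $(\zeta,0)$ in a suitable basis of $N_\QQ$.
\item From $\varphi$ and $r$ one can compute a Fano variety of complexity one which admits a soliton if and only if $\zeta_1>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\chi=6u_1\varphi-2g(u_1)\partial_1\varphi$. Integrating $\partial_1\big(\varphi^2g(u_1)\rho\,e^{\langle u,\zeta\rangle}\big)$ over the cube gives
\begin{equation}\label{eq:sign}
\int\varphi\chi\rho\,e^{\langle u,\zeta\rangle}du=\zeta_1\int\varphi^2g(u_1)\rho\,e^{\langle u,\zeta\rangle}du .
\end{equation}
Now move the origin to $r$, so that the cube becomes $Q=\prod_i[-1-r_i,1-r_i]$.

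\emph{The kernels.} For small rational $\eps\ge0$, Proposition~\ref{prop:realise} gives kernels $\psi_\pm$ of cost at most $0.013$ which realise $-\varphi\pm\eps\chi$. Adding $\sum\kappa_it_i$ makes all coefficients of the $t_i$ non-negative and at most doubles the cost. Then $0\le\psi_\pm(0,t)\le0.026$. So $\E\,\psi_\pm=c_\pm-\varphi\pm\eps\chi$ with rational $c_\pm\in[0.999,1.027]$. Add to one of the kernels a non-negative multiple of a new Beta variable of mean $1/2$, so that $c_+=c_-=c$. The costs are now below $0.1$ and $|\E\,\psi_\pm|<0.03$. Hence $|\psi_\pm|<c$ for all $u\in Q$ and all $t$.

\emph{The polytope.} For each Beta variable which will be used, with parameters $a$ and $b$, take the polytope
\[
\{(w,w')\in\RR^a\times\RR^b\mid\|w\|_\infty+\|w'\|_\infty\le1\}.
\]
Under the uniform measure $\|w\|_\infty$ has the law of $t$. Substituting $t=\|w\|_\infty$ turns our kernels into maxima of rational linear forms in $u$ and the $w$. For each $i$ take the polytope of all $(u_i,w^+,w^-)\in\RR\times\RR^2\times\RR^2$ with
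\[
\|w^+\|_\infty\le1-\frac{u_i}{1-r_i},\qquad\|w^-\|_\infty\le1+\frac{u_i}{1+r_i}.
\]
Let $\Box$ be the product of all these polytopes. It projects onto $Q$, and the volume of the fibres is proportional to $\rho$.

Let $N$ be $\ZZ$ in the coordinates dual to $w'$ and $w^\pm$, and $\frac1k\ZZ$ in the others, with $k$ sufficiently divisible. Each inequality of $\Box$ reads $\langle\cdot,v\rangle\ge-1$ with $v\in N$. This $v$ is primitive, because it has an entry $\pm1$ in a coordinate of the first kind. The linear forms used below are integral.

\emph{Proof of} (i). Take $\eps=0$ and the polytope $\{(z,s)\in\Box\times\RR\mid|s|\le1-\psi_+(z)/c\}$. It is the anticanonical polytope of a toric Fano variety $X$ with lattice $N\times\ZZ$. It is invariant under sign changes of all coordinates other than $u$, so these components of the soliton candidate vanish. Since $\E(1-\psi_+/c)=\varphi/c$, the function $G_X(x,0)$ is a multiple of $G(x)$.

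\emph{Proof of} (ii). Take $\eps>0$. In the following, every occurrence of a kernel has its own Beta variables. Put
\[
\Theta=5\psi_++3\psi_-+4\psi_-,\qquad\Theta'=5\psi_-+3\psi_++4\psi_+ .
\]
For fixed $u$ their means are $12(c-\varphi)-2\eps\chi$ and $12(c-\varphi)+2\eps\chi$. Their variances agree, because $5^2=3^2+4^2$. With independent copies $\Theta_1,\Theta_2$ of $\Theta$ and $\Theta'_1,\Theta'_2$ of $\Theta'$ set
\[
\Phi_0=-\frac{\Theta_1+\Theta_2}{24c},\qquad\Phi_1=-\frac{\Theta_1'}{24c},\qquad\Phi_\infty=-\frac{\Theta_2'}{24c}.
\]
These functions are not linear, as their means are strictly concave. From $|\psi_\pm|<c$ we get $\deg\bar\Phi>0$. So Proposition~\ref{prop:tvar} gives a Fano variety, whose equations can be computed from the description of $R_{m,u}$. We have $\E\deg\bar\Phi=2\varphi/c$, and as in (i) the soliton candidate is $(\zeta,0)$.

By symmetry $a_1=a_\infty$. So a soliton exists if and only if $a_1+a_\infty-a_0>0$. For fixed $u$ the variances cancel in
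\[
\E\big[\deg\bar\Phi\cdot(\Phi_0-\Phi_1-\Phi_\infty)\big]
=\E(1+\Phi_0)^2-\E(1+\Phi_1+\Phi_\infty)^2=\frac{2\eps}{3c^2}\,\varphi\chi .
\]
By \eqref{eq:sign}, the number $a_1+a_\infty-a_0$ has the sign of $\zeta_1$.
\end{proof}

\section{Prescribing the soliton vector field}\label{sec:fields}

The aim of this section is the following.

\begin{proposition}\label{prop:prescribe}
From a presentation of a Khovanskii point $\alpha\in\RR^l$ one can compute $d$, an admissible $\varphi$ and a rational $r\in(-1,1)^d$ such that the minimum point $\zeta$ of \eqref{eq:G} satisfies $(\zeta_1,\dots,\zeta_l)=\alpha$.
\end{proposition}

It is easy to get $\zeta$ close to a given point. The difficulty is to hit a transcendental point exactly, using rational coefficients and keeping $\varphi$ concave. We first write the equations of $\alpha$ as an ideal of relations between moments. Then we show that an approximate solution can be corrected modulo this ideal by a term which is much smaller than its concavity.

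\subsection*{Moments}
Let $\mu_x$ be the probability measure $g(u)^2e^{xu}du/Z(x)$ on $[-1,1]$. Here
\[
Z(x)=16\big((x^2+3)\sinh x-3x\cosh x\big)/x^5 .
\]
Put $Dq=gq'-6uq$. Integration by parts gives $\mu_x(Dq+xgq)=0$. As in Stein's method, we also use the converse. If $h$ is smooth and $\mu_x(h)=0$, then
\begin{equation}\label{eq:stein}
h=Dq+xgq\quad\text{for}\quad q(u)=\frac{e^{-xu}}{g(u)^3}\int_{-1}^uh(t)g(t)^2e^{xt}dt .
\end{equation}
The substitution $t=-1+s(u+1)$ cancels the pole at $-1$. Since $\mu_x(h)=0$ we may integrate from $1$ instead, and treat that end in the same way. So $q$ is smooth on $[-1,1]$, and $\|q\|_{C^3}\le C\|h\|_{C^3}$ with $C$ depending only on $x$.

Let $p=4l$, and let $B$ be the polynomial ring over $\QQ$ in symbols $\E_i(u^k)$ for $1\le i\le p$ and $k\ge1$. Extend $\E_i$ linearly to polynomials, with $\E_i(1)=1$. An element $F\in B$ can be evaluated at any $p$-tuple of probability measures on $[-1,1]$. Write $F(x)$ for its value at $(\mu_{x_1},\dots,\mu_{x_p})$. The partial derivative in $x_i$ is induced by the derivation $\partial_i$ of $B$ with $\partial_i\E_j(h)=\delta_{ij}(\E_i(uh)-\E_i(u)\E_i(h))$.

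For each index, which we suppress, put
\[
a=\E(u),\qquad b=\E(g),\qquad c=\E(ug),\qquad\tilde b=6-7b .
\]
The function $a(x)=Z'(x)/Z(x)$ is a diffeomorphism $\RR\to(-1,1)$. Taking $q=1$ and $q=u$ shows that $xb=6a$ and $xc=\tilde b$ at $\mu_x$. Hence all $\mu_x$ satisfy the relations
\begin{equation}\label{eq:rel1}
b\,\E(Dq)+6a\,\E(gq)=0\qquad(q\in\QQ[u]).
\end{equation}
Consider the binary cubics
\[
\mathsf C(X,Y)=aX^3+6X^2Y+3aXY^2+15Y^3,\qquad\mathsf S(X,Y)=X^3+3aX^2Y+15XY^2 .
\]
The formula for $Z$ gives $(\mathsf C,\mathsf S)(x,1)=\frac{16}{Z(x)}(\cosh x,\sinh x)$ at $\mu_x$. In particular
\begin{equation}\label{eq:rational}
2x=\frac{12a}b,\qquad e^{2x}=\frac{(\mathsf C+\mathsf S)(6a,b)}{(\mathsf C-\mathsf S)(6a,b)},
\end{equation}
and the denominators are positive for all $x\in\RR$. Write $\tilde{\mathsf C}=\mathsf C(\tilde b,c)$ and $\tilde{\mathsf S}=\mathsf S(\tilde b,c)$, and use primes for a second index. Then every pair $(\mu_x,\mu_{2x})$ satisfies
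\begin{equation}\label{eq:rel2}
a'b=2ab',\quad 3a'c=\tilde bb',\quad\tilde b'b=12ac',\quad
\tilde{\mathsf S}'(\tilde{\mathsf C}^2+\tilde{\mathsf S}^2)=2\tilde{\mathsf C}'\tilde{\mathsf C}\tilde{\mathsf S}.
\end{equation}
The purpose of doubling is to exclude measures supported on $\{\pm1\}$, which also satisfy \eqref{eq:rel1}.

\begin{lemma}\label{lem:pairs}
Let $\mu,\mu'$ be probability measures satisfying \eqref{eq:rel1} and \eqref{eq:rel2}, with $|a|<1$. Then $(\mu,\mu')=(\mu_x,\mu_{2x})$ for some $x\in\RR$.
\end{lemma}

\begin{proof}
Suppose that $b=0$. Then $\mu$ is supported on $\{\pm1\}$, so $c=0$ and $\tilde b=6$. The second relation gives $b'=0$, and the fourth becomes $a^2+1=2aa'$. This is impossible for $|a|<1$ and $|a'|\le1$. Hence $b>0$. If $b'=0$, then $c'=0$ and $\tilde b'=6$, against the third relation. So $b'>0$.

Put $x=6a/b$. By \eqref{eq:rel1} and approximation, $\mu(Dq+xgq)=0$ for all smooth $q$. So $\mu=\mu_x$ by \eqref{eq:stein}. Likewise $\mu'=\mu_{x'}$, and the first relation gives $x'=2x$.
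\end{proof}

Let $P_1,\dots,P_l$ be the equations of $\alpha$. From the presentation we can compute $\alpha$ to any precision. So we can find rational numbers $\beta_i$ and $\eps>0$ with $|\beta_i|+\eps<1$ and $|a(\alpha_i/2)-\beta_i|<\eps$, such that $\alpha/2$ is the only solution of
\[
P_1(2x)=\dots=P_l(2x)=0,\qquad|a(x_i)-\beta_i|\le\eps\quad(1\le i\le l).
\]
Name the $p$ variables $x_i',x_i,s_i',s_i$. Let $I\subset B$ be the ideal generated by
\begin{itemize}
\item the relations \eqref{eq:rel1} for every variable,
\item the relations \eqref{eq:rel2} for the pairs $(x_i,x_i')$ and $(s_i,s_i')$,
\item the relations $\eps\,a(s_i)=a(x_i)-\beta_i$,
\item the $P_j(2x)$, rewritten by \eqref{eq:rational} and cleared of denominators.
\end{itemize}
Let $\xi\in\RR^p$ be the point with $x'=2x=\alpha$ and $s'=2s$, where $s$ is determined by the third group of relations. Apart from \eqref{eq:rel1}, the estimates below use two properties of $I$.

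\begin{description}
\item[(P1)] The tuple $(\mu_{\xi_i})_i$ is the only zero of $I$ among tuples of probability measures.
\item[(P2)] There are $f_1,\dots,f_p\in I$ such that $J=\det(\partial_if_j)$ has $J(\xi)\ne0$.
\end{description}
For (P1), the third group keeps the mean of the measure attached to $x_i$ within $\eps$ of $\beta_i$. Lemma~\ref{lem:pairs} applies, and the fourth group gives $x=\alpha/2$. The mean attached to $s_i$ then lies in $(-1,1)$, and the lemma applies again. For (P2), take the fourth group, the third group, and the first relation in \eqref{eq:rel2} for each pair. The latter equals $bb'(x'-2x)/6$ as a function. So the Jacobian at $\xi$ is block triangular with invertible diagonal blocks.

\subsection*{Small representatives}
Write $B_\RR=B\otimes\RR$ and $I_\RR=I\otimes\RR$, and let $\equiv$ denote congruence modulo $I_\RR$. For a real polynomial $\varphi$ in variables $u_{ij}$, with $i\le p$ and $j\le m$, define $\E\varphi\in B_\RR$ by sending $\prod u_{ij}^{k_{ij}}$ to $\prod\E_i(u^{k_{ij}})$. Let $\|\varphi\|_{C^2}$ be the largest supremum, over $[-1,1]^{pm}$, of the absolute value of a partial derivative of order $0$, $1$ or $2$. For $F\in B_\RR$ put
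\[
\|F\|_m=\inf\{\|\varphi\|_{C^2}\mid\E\varphi=F\},\qquad|F|_m=\inf\{\|F'\|_m\mid F'\equiv F\}.
\]
Both are subadditive, non-increasing in $m$, and finite for large $m$. Multiplying polynomials in disjoint sets of variables gives $\|FF'\|_{m+m'}\le\|F\|_m\|F'\|_{m'}$, and the same holds for $|\cdot|_m$.

The next lemma is in the spirit of the positivity theorems of P\'olya and Handelman \cite{Han}. Its proof uses Hoeffding's U-statistics.

\begin{lemma}\label{lem:small}
Let $F\in B_\RR$ with $F(\xi)=0$, and let $\delta>0$. Then there is $F'\in F+I_\RR^2$ with $\|F'\|_m<\delta$ for all large $m$.
\end{lemma}

\begin{proof}
The space of tuples of probability measures is compact. By (P1) there is a finite sum $\Sigma$ of squares of elements of $I$ which is positive wherever $|F|\ge\delta/2$. Scale it so that $\Sigma\le1$ everywhere. For large $k$ the element $F'=F(1-\Sigma)^k$ satisfies $|F'|\le\delta/2$ everywhere.

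Fix one polynomial $\varphi$ with $\E\varphi=F'$. For large $m$, average it over all permutations of $u_{i1},\dots,u_{im}$ for each $i$. This does not change $\E\varphi$. The average differs by $O(1/m)$ from the value of $F'$ at the empirical measures $\frac1m\sum_j\delta_{u_{ij}}$. Its first and second derivatives are $O(1/m)$, since each variable occurs in a fraction $O(1/m)$ of the terms.
\end{proof}

Non-degeneracy improves this by a quadratic iteration.

\begin{lemma}\label{lem:key}
For every $F\in B_\RR$ we have $|F-F(\xi)|_m=O(m^{-\infty})$, that is, this sequence decays faster than every power of $m$.
\end{lemma}

\begin{proof}
Put $\bar\E_i(h)=\E_i(h)-\mu_{\xi_i}(h)$. Let $\epsilon_m$ be the supremum of $|\bar\E_i(h)|_m$ over all $i$ and all real polynomials $h$ with $\|h\|_{C^3}\le1$. The element $F-F(\xi)$ is a polynomial without constant term in finitely many $\bar\E_i(u^k)$. So it suffices to show that $\epsilon_m=O(m^{-\infty})$. We have $\|\bar\E_i(h)\|_1\le2\|h\|_{C^2}$, and the unit ball of $C^3$ is precompact in $C^2$. Hence $\epsilon_m\to0$ by Lemma~\ref{lem:small}.

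Fix $i$ and suppress it. The elements
\[
\theta=1-\frac b{b(\xi)},\qquad\lambda=\frac{\xi b-6a}{b(\xi)}
\]
are of the form $\bar\E(\cdot)$ for fixed polynomials. Let $q$ be a polynomial and $h=Dq+\xi gq$, so that $\E(h)=\bar\E(h)$. Relation \eqref{eq:rel1} says that $b\,\E(h)\equiv(\xi b-6a)\E(gq)$. This can be rearranged to
\[
\bar\E(h)-\mu_\xi(gq)\,\lambda\equiv\theta\,\bar\E(h)+\lambda\,\bar\E(gq).
\]
Since $\mu_x(h)=(\xi-x)\mu_x(gq)$, we have $(\partial\E(h))(\xi)=-\mu_\xi(gq)$. So the left-hand side is $\bar\E(h)+(\partial\E(h))(\xi)\lambda$, and its seminorm $|\cdot|_{2m}$ is at most $C\epsilon_m^2(\|h\|_{C^3}+\|q\|_{C^3})$.

For an arbitrary polynomial $h$, solve \eqref{eq:stein} for $h-\mu_\xi(h)$ and approximate $q$ by polynomials in $C^4$. In the limit,
\begin{equation}\label{eq:linear}
\big|\bar\E_i(h)+(\partial_i\E_i(h))(\xi)\,\lambda_i\big|_{2m}\le C\epsilon_m^2\|h\|_{C^3}.
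\end{equation}

Now expand $f_j\equiv0$ in the $\bar\E_i(u^k)$, and let $K\ge2$ bound the degrees. There is no constant term. Once $\epsilon_m\le1$, the terms of degree at least two contribute at most $C\epsilon_m^2$ to $|\cdot|_{Km}$. Applying \eqref{eq:linear} to the linear terms gives
\[
\Big|\sum\nolimits_i\partial_if_j(\xi)\,\lambda_i\Big|_{Km}\le C\epsilon_m^2\qquad(1\le j\le p).
\]
By (P2) we get $|\lambda_i|_{Km}\le C\epsilon_m^2$. Then \eqref{eq:linear} gives $\epsilon_{Km}\le C\epsilon_m^2$, with a new constant $C\ge1$. Choose $m_0$ with $C\epsilon_{m_0}\le1/2$. Then $C\epsilon_{K^km_0}\le2^{-2^k}$ for all $k$. As $\epsilon_m$ is non-increasing, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prescribe}]
For $m\ge1$ and a rational $r\in(-1,1)^p$ put
\[
\nabla_iF=\partial_iF+m(a_i-r_i)F .
\]
We look for an admissible $\varphi$ in the $d=pm$ variables $u_{ij}$, symmetric in $u_{i1},\dots,u_{im}$ for each $i$, such that
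\begin{equation}\label{eq:goal}
\nabla_i\E\varphi\in I\qquad(1\le i\le p).
\end{equation}
Suppose that we have one, and use $r_{ij}=r_i$ in \eqref{eq:G}. By symmetry the minimum of $G$ lies on the subspace $x_{ij}=x_i$. There
\[
G=(\E\varphi)(x)\prod_i\big(Z(x_i)e^{-r_ix_i}\big)^m ,
\]
and \eqref{eq:goal} shows that $\xi$ is a critical point. By convexity $\zeta_{ij}=\xi_i$. After reordering the variables, $\zeta$ begins with $\alpha$.

Admissibility is decidable by Tarski's theorem on real closed fields, and the elements of $I$ can be listed. So a search finds $m$, $r$ and $\varphi$, provided that they exist. We now show that they do for all large $m$.

Start with $\varphi_0=1-m^{-4}\sum u_{ij}^2$ and $F_0=\E\varphi_0=1-m^{-3}\sum_i\E_i(u^2)$. Choose rational $r_i$ with $|\nabla_iF_0(\xi)|\le2^{-m}$. They converge to $a(\xi_i)$, so they lie in $(-1,1)$. The element $\nabla_iF_0$ is a combination of finitely many fixed elements of $B$ with coefficients $O(m)$. So Lemma~\ref{lem:key} gives
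\begin{equation}\label{eq:almost}
|\nabla_iF_0|_{\lfloor m/2\rfloor}=O(m^{-\infty}).
\end{equation}

Adding $\sum_jh_jf_j$ to $F_0$ changes $\nabla_iF_0$ by $\sum_jh_j\partial_if_j$ modulo $I_\RR$. To solve for the $h_j$ we must first make the error divisible by $J$. Put $\kappa=J(\xi)^{-2}$. By Lemma~\ref{lem:small} there are $\vartheta\in1-\kappa J^2+I_\RR^2$ and $m_1$ with $\|\vartheta\|_{m_1}\le1/2$. Then $1-\vartheta\equiv\kappa J^2$ and $\partial_i\vartheta\equiv-2\kappa J\partial_iJ$. With $k=\lfloor\sqrt m\rfloor$ we obtain $\nabla_i\big((1-\vartheta^k)F_0\big)\equiv Jw_i$, where
\[
w_i=\kappa J(1+\vartheta+\dots+\vartheta^{k-1})\nabla_iF_0+2\kappa k\,\vartheta^{k-1}F_0\,\partial_iJ .
\]
By \eqref{eq:almost} and $\|\vartheta^j\|_{jm_1}\le2^{-j}$ we have $|w_i|_{\lfloor2m/3\rfloor}=O(m^{-\infty})$. The adjugate of $(\partial_if_j)$ gives elements $h_j$ with $\sum_jh_j\partial_if_j\equiv-Jw_i$. Only their classes modulo $I_\RR$ matter, so we may choose them with $\|h_j\|_{\lfloor3m/4\rfloor}=O(m^{-\infty})$. Then
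\[
F=(1-\vartheta^k)F_0+\sum\nolimits_jh_jf_j
\]
satisfies $\nabla_iF\in I_\RR$ and $\|F-F_0\|_m=O(m^{-\infty})$.

Hence $F=\E\varphi$ for a real polynomial $\varphi$ with $\|\varphi-\varphi_0\|_{C^2}=O(m^{-\infty})$. The Hessian of $\varphi_0$ is $-2m^{-4}$ times the identity. So for large $m$ the polynomial $\varphi$ satisfies the inequalities required for admissibility. Among polynomials of its degree, the conditions $\nabla_i\E\varphi\in I_\RR$ cut out a linear subspace defined over $\QQ$. We can therefore perturb $\varphi$ to an admissible rational solution of \eqref{eq:goal}. Symmetrising preserves both admissibility and $\E\varphi$.
\end{proof}

\section{K\"ahler-Ricci solitons and the real exponential field}\label{sec:tarski}

We use the following known facts.
\begin{description}
\item[(E1)] Every formula is equivalent in $\Rexp$ to an existential one \cite{Wil}. By adding variables, an existential formula can be rewritten effectively as $\exists y\,P(x,y)=0$ with an exponential polynomial $P$.
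\item[(E2)] An exponential polynomial which has a real zero vanishes at a Khovanskii point \cite[Theorem~5.1]{Wil}.
\item[(E3)] One can effectively list presentations such that every Khovanskii point occurs. They are certified by Newton's method, see \cite{MW}.
\item[(E4)] The theory of $\Rexp$ is axiomatised by a recursive set of sentences together with the true existential sentences \cite{MW}.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Step (i) in the proof of Theorem~\ref{thm:algorithm} shows that $\langle u,\xi\rangle$ is definable; the description of $G_X$ given there holds over $\CC$ as well. Conversely, a definable number is a coordinate of a Khovanskii point by (E1) and (E2). By Propositions~\ref{prop:prescribe} and~\ref{prop:varieties}(i) it occurs for a toric Fano variety. Part (ii) is the combination of Propositions~\ref{prop:prescribe} and~\ref{prop:varieties}(ii).
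\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Problem (ii) is a special case of (i).

Suppose that we have an oracle for (iii). In the third step of the algorithm of Theorem~\ref{thm:algorithm}, the inequality $\DF_\xi(\X)\le0$ is an explicit sentence about $\Rexp$. Answer \emph{no} as soon as the oracle confirms one of these sentences. By Theorem~\ref{thm:ytd} this happens if and only if $X$ has no soliton. In the other case the second step answers \emph{yes}. This solves (i).

Finally, suppose that we have an oracle for (ii). If $P$ is an exponential polynomial and $\alpha$ is a Khovanskii point, then $(P(\alpha)^2,\alpha)$ is a Khovanskii point too, and a presentation of it can be computed from one of $\alpha$. The variety attached to it by Theorem~\ref{thm:universal}(ii) has no soliton if and only if $P(\alpha)=0$. By (E1), (E2) and (E3) the oracle therefore lets us list all true existential sentences. By (E4) it lets us list all true sentences. Given a sentence, we wait until it or its negation appears.
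\end{proof}

\begin{example}
For $q\in\QQ$ consider the system $x_1=(e^{x_2}-q)^2$, $x_2=e^{x_3}$, $x_3=1$. Theorem~\ref{thm:universal}(ii) turns it into a Fano variety $X_q$ of complexity one, computable from $q$. All the $X_q$ admit K\"ahler-Ricci solitons if and only if $e^e$ is irrational.
\end{example}

\begin{remark}
For small tori no conjecture is needed. If $\xi=0$, which can be read off from the barycentre of $\DHm_X$, then all $\DF_\xi(\X)$ are computable rational numbers. Suppose that $\dim T=1$ and $\xi\neq0$. Up to non-zero factors, $G_X'(\xi)$ and $\DF_\xi(\X)$ are the values of rational polynomials $P\neq0$ and $P'$ at $(\xi,e^{\xi/k})$, for some $k$. By the Hermite-Lindemann theorem two coprime polynomials cannot both vanish there. So exactly one irreducible factor of $P$ vanishes at this point. It can be found numerically, and $\DF_\xi(\X)=0$ if and only if it divides $P'$. Since toric varieties always carry solitons, this covers all surfaces.
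\end{remark}

\appendix
\section{Realisation of convex polynomials}\label{sec:appendix}

We prove Proposition~\ref{prop:realise}. A positive rational combination of kernels in independent variables is a kernel, and the costs combine in the same way. For a rational interval $J=[p,q]$ with $p<0<q$ put $\omega_J(w)=(w-p)(q-w)$. For a product $W$ of such intervals let $\omega_W$ be the product of the $\omega_J$.

Let $\gamma\in\QQ[w]$ be positive on $W$, and let $b\ge1$. Then the measure $\gamma\,\omega_W^b\,dw$ is a positive rational combination of laws of vectors $(c_it_i)_i$, where the $t_i$ are independent Beta variables and the $c_i$ are endpoints of the intervals. To see this, substitute $w_i=c_it_i$ on each orthant. The density becomes $\prod(1-t_i)^b$ times a polynomial which is positive on the unit cube. Such a polynomial is a positive combination of Bernstein polynomials of high degree. Hence we may integrate maxima of rational linear forms against these measures and stay among realised functions.

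Choose rational boxes $Q\subset Q'\subset Q''\subset[-3,3]^d$ such that the hypotheses on $f$ hold on $Q''$. Each is obtained from the previous one by extending all intervals by the same positive amount at both ends.

\medskip
\noindent\textbf{Step (i) -- a ball of realised polynomials.}
\emph{There are $\Psi\in\QQ[u]$ and $C$ such that $\Psi+h$ is realised on $Q$ with cost at most $C$ for every $h\in\QQ[u]$ with $\|h\|_{C^{2d}(Q')}\le1$.}

First let $J\subset J'$ be distinct concentric intervals. We claim that there are linear operators $U,U'$ on $\QQ[u]$ with
\begin{equation}\label{eq:green}
h(u)=\int_J|u-w|\,(Uh)(w)\,\omega_J\,dw+\int_{J'}|u-w|\,(U'h)(w)\,\omega_{J'}\,dw\qquad(u\in J).
\end{equation}
The difference $\omega_{J'}-\omega_J$ is a constant $c>0$. With $U'h=-Uh=h''/2c$ the right-hand side has second derivative $h''$ on $J$, so it remains to represent affine functions. Inserting $-\lambda\omega_{J'}$ and $\lambda\omega_J$ for $Uh$ and $U'h$ gives $\int_{J'\setminus J}|u-w|\lambda\,\omega_J\omega_{J'}dw$. Let $o$ be the common midpoint. For $\lambda=1$ this integral is a non-zero constant on $J$, and for $\lambda=w-o$ it is a non-zero multiple of $u-o$. This proves \eqref{eq:green}. Each of $U,U'$ is a multiple of $d^2/du^2$ plus an operator of finite rank. The coefficients of the latter are combinations of $h(o)$, $h'(o)$ and integrals of $h''$ against bounded functions.

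Apply \eqref{eq:green} in each of the $d$ variables. This writes $h$ as a sum of integrals of $\prod_i|u_i-w_i|$ against measures $\gamma\,\omega_W\,dw$, where the polynomials $\gamma$ are bounded by a constant times $\|h\|_{C^{2d}(Q')}$. Next,
\[
\prod_i|u_i-w_i|=\frac1{d!}\sum_{S\subset\{1,\dots,d\}}(-1)^{d-|S|}\sigma_S^d,\qquad\sigma_S=\sum_{i\in S}|u_i-w_i| .
\]
Apply \eqref{eq:green} once more, with a new variable $w_0$, to the polynomial $\sigma^d$ on an interval containing all values of the $\sigma_S$. Then use $|\sigma-w_0|=2\max(\sigma,w_0)-(\sigma+w_0)$. Altogether we get a finite sum
\[
h(u)=\sum_j\int_{W_j}\psi_j(u,w)\,(U_jh)(w)\,\omega_{W_j}\,dw\qquad(u\in Q).
\]
Here each $\psi_j$ is $\max(\sigma_S,w_0)$ or $\sigma_S+w_0$ for some $S$, so it is a maximum of linear forms. There is a rational $K$ with $|U_jh|<K$ on $W_j$ whenever $\|h\|_{C^{2d}(Q')}\le1$.

Put $\Psi=K\sum_j\int_{W_j}\psi_j\,\omega_{W_j}dw$. This is a rational polynomial on $Q$. Indeed, integration over $w_0$ leaves a polynomial in $\sigma_S$, and $\int_J|u_i-w_i|^k\omega_J\,dw_i$ is a polynomial in $u_i\in J$. In $\Psi+h$ the densities $K+U_jh$ are positive and bounded by $2K$, which proves the claim.

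\medskip
\noindent\textbf{Step (ii) -- approximation.}
\emph{Let $\tilde f\in\QQ[u]$ be convex on $Q''$ with $|\partial_i\tilde f|<\Lambda$ there. Then $\tilde f$ is a limit in $C^{2d}(Q')$ of rational polynomials which are realised on $Q'$ with cost at most $12d\Lambda$.}

Let $\pi\colon\RR^d\to Q''$ be the nearest point map. A convex function $h$ on $Q''$ with partial derivatives bounded by $\Lambda$ has the convex extension
\[
\hat h(v)=\min_{v'\in Q''}\big(h(v')+\Lambda\|v-v'\|_1\big)=h(\pi v)+\Lambda\|v-\pi v\|_1 .
\]
Take for $h$ a maximum of tangent planes of $\tilde f$ at finitely many rational points of $Q''$. Then $\hat h-h(0)=\max_j(\langle a_j,v\rangle+b_j)$ with rational coefficients and $\|a_j\|_\infty\le\Lambda$. Each affine piece touches the graph over a point of $Q''$, so $|b_j|\le6d\Lambda$. Put
\[
\psi(v,t)=\max_j(\langle a_j,v\rangle+b_jt),\qquad
F(u)=h(0)+\E\int_{[-6,6]^d}\psi(u-w,t)\,\gamma_b(w)\,dw .
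\]
Here $t$ is a Beta variable with density proportional to $t^{a-1}(1-t)$, and $\gamma_b$ is Landau's probability density proportional to $\prod_i(36-w_i^2)^b$. Then $F$ is realised with cost at most $6d\Lambda+6d\Lambda$.

The function $F$ is a rational polynomial on $[-3,3]^d$. To see this, substitute $v=u-w$ and cut each range $[u_i-6,u_i+6]$ at $\pm3$. We have $\psi(v,t)=t(\hat h(v/t)-h(0))$ for $0<t\le1$. So where $\pm v_i\ge3$, the function $\psi$ is $\pm\Lambda v_i$ plus a function of the other variables. Thus the integrand is polynomial in $u$ and in every variable whose limits depend on $u$.

As $b\to\infty$, the convolution of $\gamma_b$ with the extension of $\tilde f$ tends to $\tilde f$ in $C^{2d}(Q')$. This holds because the extension is smooth near $Q'$, and the derivatives of $\gamma_b$ up to order $2d$ tend to zero uniformly away from the origin. Fix a large $b>2d$. Convolution with $\gamma_b$ is then continuous from $C^0([-9,9]^d)$ to $C^{2d}(Q')$. Finally, $h(0)+\E\,\psi(\cdot,t)$ tends to the extension of $\tilde f$ uniformly on $[-9,9]^d$ as $h\to\tilde f$ and $a\to\infty$.

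\medskip
\noindent\textbf{Step (iii) -- conclusion.}
For small rational $\delta>0$, Step (ii) applies to $\tilde f=f-\delta\Psi$. Choose $F$ with $\|\tilde f-F\|_{C^{2d}(Q')}\le\delta$ and put $h=(\tilde f-F)/\delta$. By Step (i),
\[
f=F+\delta(\Psi+h)
\]
is realised on $Q$ with cost at most $12d\Lambda+C\delta$. For small $\delta$ this is at most $13d\Lambda$.\qed

\end{document}
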